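\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{LEM}[Theorem]{Lemma}
\newtheorem*{Restated}{Theorem \ref{thm:hyper}}
\newcommand{\D}{\Delta}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{\bf Vizing's bound for cyclic colorings of plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a plane graph in which the largest face has $\D^*$ vertices, and let $k^*$ be the largest number of vertices shared by two faces. A {\em cyclic coloring} of $G$ gives distinct colors to the vertices of each face. Borodin, Broersma, Glebov and van den Heuvel proved that $\D^*+3k^*+2$ colors suffice when $k^*\ge4$, and they conjectured that $\D^*+k^*$ colors suffice when both $\D^*$ and $k^*$ are large. In this paper, we prove their conjecture in a stronger form: $\D^*+k^*$ colors suffice whenever $\D^*$ is large, with no condition on $k^*$. This also confirms a conjecture of Jendrol' and Sot\'ak for large $\D^*$. Moreover, $\D^*+1$ colors suffice once $\D^*$ exceeds a constant multiple of $k^*$. Both results hold on every fixed surface.
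\end{abstract}

\section{Introduction}

Our terminology for embedded graphs is that of Mohar and Thomassen~\cite{MT}. All graphs and hypergraphs are finite, multigraphs have no loops, and $[k]:=\{1,\dots,k\}$. Let $G$ be a graph embedded in a surface. A {\it cyclic coloring} of $G$ is a vertex coloring in which any two vertices incident with a common face have different colors. The {\it cyclic chromatic number} $\chi_c(G)$ is the least number of colors in such a coloring. Denote by $\D^*(G)$ the maximum number of vertices incident with a face, and by $k^*(G)$ the maximum number of vertices common to two distinct faces (with $k^*(G)=0$ if there is only one face).

Cyclic colorings were introduced by Ore and Plummer~\cite{OP}, who showed that $\chi_c\le2\D^*$ for plane graphs. Borodin~\cite{B} conjectured the bound $\lfloor 3\D^*/2\rfloor$. Sanders and Zhao~\cite{SZ} obtained $\lceil5\D^*/3\rceil$, and Amini, Esperet and van den Heuvel~\cite{AEH} obtained $(3/2+o(1))\D^*$. Far fewer colors are needed when faces have small intersections. For $3$-connected plane graphs, where $k^*=2$, Plummer and Toft~\cite{PT} conjectured that $\chi_c\le\D^*+2$, and Enomoto, Hor\v n\'ak and Jendrol'~\cite{EHJ} proved that $\chi_c\le\D^*+1$ if $\D^*\ge60$. Borodin, Broersma, Glebov and van den Heuvel~\cite{BBGH} introduced the parameter $k^*$, proved that $\chi_c\le\D^*+3k^*+2$ for $k^*\ge4$, and made the following conjecture: {\it Every plane graph with $\D^*$ and $k^*$ large enough has a cyclic coloring with $\D^*+k^*$ colors.} Jendrol' and Sot\'ak~\cite{JS} later conjectured the same bound, for all values of $\D^*$ and $k^*$, for subdivisions of simple $3$-connected plane graphs. We prove the first conjecture, and the second one for large $\D^*$, as follows.

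\begin{Theorem}\label{thm:main}
If $G$ is a plane graph with $\D^*(G)\ge10^{11}$, then $\chi_c(G)\le\D^*(G)+k^*(G)$.
\end{Theorem}

The bound is attained by an example of Borodin~\cite{B}. In the triangular prism, subdivide $t$ times each of the three edges between the two triangles. Then $\D^*=2t+4$ and $k^*=t+2$, and any two of the $3t+6$ vertices lie on a common face.

Theorem~\ref{thm:main} is a form of Vizing's Theorem~\cite{V} for hypergraphs. A {\it hypergraph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of nonempty subsets of $V(H)$, called {\it edges}; repeated edges are allowed. Two distinct edges {\it meet} if they have a common vertex. A {\it $k$-edge-coloring} assigns colors from $[k]$ to the edges so that edges that meet get different colors, and $\chi'(H)$ is the least $k$ for which one exists. Let $\D(H)$ be the maximum number of edges containing one vertex, and $\mu(H)$ the maximum number of edges containing two distinct vertices. The {\it incidence graph} $I(H)$ is the bipartite graph in which each edge of $H$ is joined to its vertices. To avoid confusion, the vertices of $I(H)$ are called {\it nodes}. The {\it density} of $H$ is
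$$\Gamma(H)=\max\left\{\frac{2\rho_H(U)}{|U|-1}: U\subseteq V(H),\ |U|\ge3,\ |U|\text{ odd}\right\},\quad\text{where}\quad \rho_H(U)=\sum_{e\in E(H)}\left\lfloor\frac{|e\cap U|}{2}\right\rfloor,$$
and $\Gamma(H)=0$ if $|V(H)|\le2$. A color class contributes at most $(|U|-1)/2$ to $\rho_H(U)$, so $\chi'(H)\ge\lceil\Gamma(H)\rceil$. For multigraphs this is the usual density, and we use the Goldberg-Seymour Theorem, proved by Chen, Jing and Zang~\cite{CJZ}: {\it Every multigraph $M$ satisfies $\chi'(M)\le\max\{\D(M)+1,\lceil\Gamma(M)\rceil\}$.}

\begin{Theorem}\label{thm:hyper}
For every integer $g\ge0$ there are positive integers $\kappa$ and $\lambda\le\mu_0$ with the following property. Let $H$ be a hypergraph whose incidence graph has Euler genus at most $g$, and let $\D=\D(H)$ and $\mu=\mu(H)\ge1$.

$(a)$ If $\D\ge\kappa\mu$, then $\chi'(H)\le\D+1$.

$(b)$ If $\mu\ge\mu_0$, then $\chi'(H)\le\max\{\D+\mu-\lfloor\mu/\lambda\rfloor,\lceil\Gamma(H)\rceil\}\le\D+\mu$.

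\noindent For $g=0$ one can take $\kappa=5766$, $\lambda=126$ and $\mu_0=1.6\cdot10^7$.
\end{Theorem}

If $\D\ge\kappa\mu_0$, then at least one of $(a)$ and $(b)$ applies, and so $\chi'(H)\le\D+\mu$. If in addition $\mu\ge2$, the theorem identifies the extremal hypergraphs: $\chi'(H)=\D+\mu$ if and only if $\lceil\Gamma(H)\rceil=\D+\mu$.

To deduce Theorem~\ref{thm:main}, take the faces of $G$ as the vertices of $H$, and for each vertex of $G$ take the set of its incident faces as an edge of $H$. Then $I(H)$ embeds in the same surface as $G$, and $\chi'(H)=\chi_c(G)$, $\D(H)=\D^*(G)$ and $\mu(H)=k^*(G)$. The case $k^*(G)=0$ is trivial, and $5766\cdot1.6\cdot10^7<10^{11}$. The same argument works on every fixed surface, with a larger threshold. For plane graphs, $(a)$ says that $\chi_c\le\D^*+1$ whenever $\D^*\ge5766\,k^*$. Wheels show that $\D^*+1$ cannot be lowered, and the subdivided prisms show that a lower bound on $\D^*$ linear in $k^*$ is necessary. The constants have not been optimized.

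The main idea comes from the work of Cao, Chen, Jing, Qi and Shan~\cite{CCJQS} on precoloring extension. They use the Goldberg-Seymour Theorem to locate the dense subgraphs responsible for Vizing's bound. The boundary edges of such a subgraph have distinct colors, so its interior can be recolored to agree with the outside. Remaining conflicts are moved to a spare color. We adapt this scheme to hypergraphs, where the conflicts are caused by edges with three or more vertices. Contraction of dense sets is also used by Chen and Shan~\cite{CS}. The passage from cyclic colorings to edge colorings of multigraphs appears in~\cite{AEH}, following Havet et al.~\cite{HHMR}, and in~\cite{JS}, where Vizing's Theorem is used to color the vertices of degree two. For the related problem of coloring squares of planar graphs, a proof of Wegner's conjecture for large degree was recently announced in~\cite{W}; it is not used here.

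Section 2 shows that nearly extremal dense sets can be contracted. In Section 3 we order the nodes of the incidence graph and use the order to turn an edge coloring of a multigraph into one of the hypergraph. Theorem~\ref{thm:hyper} is proved in Section 4.

\section{Dense sets}

From now on we fix integers $g\ge0$ and $\D\ge\mu\ge1$. Let $\HH$ be the class of hypergraphs $H$ such that $\D(H)\le\D$, $\mu(H)\le\mu$, and $I(H)$ has Euler genus at most $g$. This class is closed under deleting edges.

\begin{LEM}\label{euler}
Let $H\in\HH$, and let $J$ be a simple graph on $n$ vertices that is a minor of $I(H)$.

$(a)$ If $n\ge3$, then $|E(J)|\le3n-6+3g$.

$(b)$ If $J$ is bipartite with parts $X$ and $Y$, then $|E(J)|\le2n+2g$, that is,
$$\sum_{y\in Y}(d_J(y)-2)\le2|X|+2g.$$
In particular, $|Y|\le2|X|+2g$ if every member of $Y$ has degree at least $3$.
\end{LEM}

\begin{proof}
The graph $J$ has Euler genus at most $g$, so both statements follow from Euler's formula.
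\end{proof}

\begin{LEM}\label{gamma}
Every $H\in\HH$ satisfies $\Gamma(H)\le\D+\mu$.
\end{LEM}

\begin{proof}
Let $U$ be a set of $n\ge3$ vertices. Counting incidences gives $2\rho_H(U)\le n\D$. Since $\lfloor i/2\rfloor\le\binom i2$, counting pairs gives $2\rho_H(U)\le n(n-1)\mu$. Adding these inequalities with weights $(n-1)/n$ and $1/n$ gives $2\rho_H(U)\le(n-1)(\D+\mu)$.
\end{proof}

A {\it shadow} of $H$ is a multigraph on $V(H)$ obtained by discarding some edges of $H$ and replacing each remaining edge by a pair of its vertices. Put $N:=4g+3$. For the rest of this section, $c$ is an integer with
\begin{equation}\label{eq:c}
N+g\le c\le\frac{\mu}{7N^2}.
\end{equation}
A set $U\subseteq V(H)$ is {\it dense} if $|U|\ge3$ is odd and some shadow of $H$ has more than $(|U|-1)(\D+\mu-c)/2$ edges inside $U$.

\begin{LEM}\label{structure}
Let $U$ be a dense set of $H\in\HH$, and let $n=|U|$. Then the following statements hold.

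$(a)$ $\D>(n-1)(\mu-c)$ and $n\le N$.

$(b)$ Any two vertices of $U$ lie together in more than $\mu-n^2c/2$ edges of $H$.

$(c)$ Fewer than $nc$ edges of $H$ have exactly one vertex in $U$.
\end{LEM}

\begin{proof}
Take a shadow with $m$ edges inside $U$, where $2m>(n-1)(\D+\mu-c)$. From $2m\le n\D$ we get $\D>(n-1)(\mu-c)$, and hence
\begin{equation}\label{eq:m}
2m>n(n-1)(\mu-c).
\end{equation}
Each of the $\binom n2$ pairs in $U$ has multiplicity at most $\mu$ in the shadow, so \eqref{eq:m} implies $(b)$.

The simple graph underlying the shadow is a minor of $I(H)$. Thus $2m\le(6n-12+6g)\mu$ by Lemma~\ref{euler}$(a)$. As $\mu-c\ge9\mu/10$, inequality \eqref{eq:m} gives $9n(n-1)/10<6n-12+6g$, which is equivalent to $(3n-8)(n-5)<20g$. This fails for $n\ge4g+5$. Since $n$ is odd, $(a)$ follows.

Finally, $2m\le n(n-1)\mu$ gives $\D<(n-1)\mu+c$. The number of edges with exactly one vertex in $U$ is therefore at most $n\D-2m<\D-(n-1)(\mu-c)<nc$. This proves $(c)$.
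\end{proof}

Let $U$ be a dense set. The {\it trace} of an edge $e$ is $e\cap U$. We call $e$ {\it plain} if its trace has exactly two vertices and every edge that meets $e$ contains one of these two vertices. An edge with nonempty trace that is not plain is {\it special}. Note that a plain edge meets another edge if and only if their traces intersect. A hypergraph is {\it $K$-critical} if it has no $K$-edge-coloring, but has one after any edge is deleted.

\begin{LEM}\label{special}
If $H\in\HH$ is $K$-critical for some $K$, then a dense set $U$ with $n$ vertices has at most $3n^2c$ special edges.
\end{LEM}

\begin{proof}
For $x\in U$, let $b_x$ be the number of edges with trace $\{x\}$. Then $b:=\sum_{x\in U}b_x<nc$ by Lemma~\ref{structure}$(c)$. By Lemma~\ref{euler}$(b)$, at most $2n+2g$ edges have three or more vertices in $U$.

Fix distinct $x,y\in U$, and let $Z$ be the set of edges with trace $\{x,y\}$. Let $J$ be obtained from $I(H)$ by deleting the nodes in $\{x,y\}\cup Z$. Suppose that $e\in Z$ is special. Then $e$ meets an edge $f$ that contains neither $x$ nor $y$. Let $Q$ be the component of $J$ containing $f$. All vertices of $f$ belong to $Q$, so the node $e$ has a neighbor in $Q$.

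We claim that the set $E_Q$ of edges of $H$ that are nodes of $Q$ has a member containing $x$ or $y$. Suppose not. Then the members of $E_Q$ meet only members of $E_Q\cup Z$. By Lemma~\ref{structure}$(b)$, some edge contains $x$ and a vertex of $U\setminus\{x,y\}$, and this edge is not in $E_Q\cup Z$. So $E_Q\cup Z$ and $E(H)\setminus E_Q$ are proper subfamilies of $E(H)$, and each has a $K$-edge-coloring. Both colorings are injective on $Z$. After renaming the colors of one of them, they agree on $Z$ and combine into a $K$-edge-coloring of $H$, a contradiction.

By the claim, $Q$ contains an edge with trace $\{x\}$ or $\{y\}$, or a vertex of $U\setminus\{x,y\}$. There are at most $b_x+b_y+n-2$ such components. Contract each of them to a single node. Every special member of $Z$ is now adjacent to $x$, to $y$, and to a contracted node. By Lemma~\ref{euler}$(b)$, $Z$ has at most $2(b_x+b_y+n)+2g$ special members. Summing over all pairs $x,y$, the number of special edges is at most
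$$b+(2n+2g)+2(n-1)b+n(n-1)(n+g)\le2n^2c+n^2(n+g)\le3n^2c,$$
where the last step uses $n\le N$ and \eqref{eq:c}.
\end{proof}

Let $H/U$ be the hypergraph obtained from $H$ by deleting the plain edges and identifying the vertices of $U$ into one new vertex. In any edge coloring of $H/U$ the special edges receive pairwise distinct colors. As in~\cite{CCJQS}, this is what allows us to color the inside of $U$ afterwards.

\begin{LEM}\label{contract}
Let $U$ be a dense set of $H\in\HH$ with $n$ vertices and $p\le3n^2c$ special edges, and let $K\ge\max\{\D+\mu-c,\Gamma(H)\}$ be an integer. Then the following statements hold.

$(a)$ $H/U$ belongs to $\HH$, has fewer edges than $H$, and satisfies $\Gamma(H/U)\le K$.

$(b)$ If $H/U$ has a $K$-edge-coloring, then so does $H$.
\end{LEM}

\begin{proof}
We have $\mu\ge7n^2c$ by \eqref{eq:c} and Lemma~\ref{structure}$(a)$. Hence $p<\mu-c\le K-\D$. By Lemma~\ref{structure}$(b)$, each pair of vertices of $U$ is the trace of more than $\mu-n^2c/2-p\ge p$ plain edges.

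For $(a)$, there is at least one plain edge, and $U$ together with the plain edges induces a connected subgraph of $I(H)$. Contracting this subgraph shows that $I(H/U)$ is a minor of $I(H)$. The new vertex $u$ has degree $p\le\mu\le\D$, so $H/U\in\HH$. Let $W$ be an odd set of at least three vertices of $H/U$. If $u\notin W$, then $2\rho_{H/U}(W)\le2\rho_H(W)\le(|W|-1)K$. If $u\in W$, then $2\rho_{H/U}(W)\le(|W|-1)\D+p\le(|W|-1)K$. This proves $(a)$.

For $(b)$, a $K$-edge-coloring of $H/U$ properly colors all edges of $H$ that are not plain, with distinct colors on the special edges. Consider the special edges one at a time. For such an edge $f$, choose $\lfloor|U\setminus f|/2\rfloor$ uncolored plain edges whose traces are disjoint subsets of $U\setminus f$, and give them the color of $f$. This is possible because each pair is used at most once for each $f$. The coloring stays proper. Since $n$ is odd, each of these $p$ color classes now contributes exactly $(n-1)/2$ to $\rho_H(U)$.

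The traces of the uncolored plain edges form a multigraph $M$ on $U$ with
$$|E(M)|=\rho_H(U)-p(n-1)/2\le(K-p)(n-1)/2.$$
If $W\subsetneq U$ is odd and $|W|\ge3$, then Lemma~\ref{structure}$(a)$ gives
$$\frac{2\rho_M(W)}{|W|-1}\le|W|\mu\le(n-2)\mu\le(n-1)(\mu-c)<\D<K-p.$$
Thus $\Gamma(M)\le K-p$, and also $\D(M)+1\le K-p$. By the Goldberg-Seymour Theorem, $M$ can be edge-colored with the $K-p$ colors that appear on no special edge. No edge with nonempty trace has received one of these colors so far, so this completes a $K$-edge-coloring of $H$.
\end{proof}

\section{Orderings of the incidence graph and some consequences}

We begin with a notion due to Kierstead and Yang~\cite{KY}. Let $\prec$ be a linear order on the vertices of a graph. A vertex $y\prec z$ is {\it strongly $r$-reachable} from $z$ if some path of length at most $r$ from $z$ to $y$ has all its internal vertices after $z$.

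\begin{LEM}{\em\cite{HOQRS}}\label{order}
Let $r\ge1$. Every planar graph has a linear order in which at most $5r$ earlier vertices are strongly $r$-reachable from any vertex. For graphs with no $K_t$ minor, where $t\ge4$, the same holds with $\binom{t-1}{2}(2r+1)$ in place of $5r$.
\end{LEM}

Graphs of Euler genus at most $g$ exclude a fixed complete minor. So there is an integer $a\ge30$, depending only on $g$ and equal to $30$ when $g=0$, with the following property. For each $H\in\HH$, the nodes of $I(H)$ have an order $\prec$ such that $|A(z)|\le a$ for every node $z$, where $A(z)$ is the set of earlier nodes that are strongly $6$-reachable from $z$. In this section we fix $H\in\HH$ and such an order, and we put
$$h:=a+g+1,\qquad C:=4h^2(h+1).$$
To show that a node $y\prec z$ lies in $A(z)$, it is enough to give a walk of length at most $6$ from $z$ to $y$ on which only the last node precedes $z$.

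The {\it root} $r(e)$ of an edge $e$ is the first node among $e$ and its vertices. Let $D(z)$ be the set of edges with root $z$. If $z$ is a vertex, then all members of $D(z)$ contain $z$; if $z$ is an edge, then $D(z)\subseteq\{z\}$. For a node $z$ and an edge $f$ with $r(f)\prec z$, define
$$\pi_z(f)=\begin{cases}f&\text{if }f\prec z,\\ r(f)&\text{otherwise.}\end{cases}$$
In the second case $\pi_z(f)$ is a vertex of $f$.

\begin{LEM}\label{roots}
Let $z$ be a node, and let $F$ be the set of edges $f$ with $r(f)\prec z$ that meet a member of $D(z)$. Then $\pi_z(f)\in A(z)$ for all $f\in F$. Consequently, the members of $F$ have at most $a$ different roots, and every set of pairwise disjoint members of $F$ has size at most $a$.
\end{LEM}

\begin{proof}
Let $e\in D(z)$ and $v\in e\cap f$. Neither $e$ nor $v$ precedes $z$. The walk $z,e,v,f$, with $z$ omitted if $z=e$ and with $r(f)$ appended if $f\not\prec z$, shows that $\pi_z(f)\in A(z)$. Two distinct edges with the same value of $\pi_z$ have the same root, and both contain it. This gives the second statement.
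\end{proof}

We next choose up to two vertices of each edge. If $w=r(e)$ is a vertex, we call it the {\it first anchor} of $e$. Suppose in addition that the second node among $e$ and its vertices is a vertex $u$, and that every edge $f$ with $r(f)\prec w$ that meets $e$ contains $w$ or $u$. Then we call $u$ the {\it second anchor} of $e$. An edge is {\it loose at} a vertex $v$ if it contains $v$ but $v$ is not one of its anchors.

\begin{LEM}\label{loose}
At most $2h$ edges are loose at any vertex.
\end{LEM}

\begin{proof}
Fix a vertex $u$. Suppose that $j$ edges contain $u$ and precede $u$. They all lie in $A(u)$; let $A'$ consist of the other nodes of $A(u)$. Let $X$ be the set of edges $e\succ u$ that are loose at $u$. It suffices to prove $|X|\le2(|A'|+1)+2g$, because $j+2(a-j+1)+2g\le2h$.

For $e\in X$, the root $r(e)$ is a vertex of $e$ preceding $u$, and every vertex of $e$ that precedes $u$ lies in $A'$. Let $X'$ be the set of $e\in X$ for which $r(e)$ is the only such vertex. For $e\in X'$, the vertex $u$ is the second node among $e$ and its vertices, but it is not an anchor. So $e$ has a vertex $v_e\succ u$ that lies in an edge $f$ with $u\notin f$ and $r(f)\prec r(e)$.

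For each vertex $v$ of the form $v_e$, choose an edge $f_v$ that contains $v$, avoids $u$, and has the earliest possible root. Then $r(f_v)\prec r(e)$ for every $e\in X'$ with $v_e=v$. The walk $u,e,v,f_v$, followed by $r(f_v)$ if $f_v\succ u$, shows that $\pi_u(f_v)\in A'$. Moreover $\pi_u(f_v)\ne r(e)$, since $\pi_u(f_v)$ is either an edge or a vertex preceding $r(e)$.

For $y\in A'$, let $B_y$ consist of $y$ together with all chosen $v$ and $f_v$ such that $\pi_u(f_v)=y$. These sets are connected in $I(H)$ and pairwise disjoint, and they avoid $\{u\}\cup X$. Each $e\in X$ is adjacent to $u$, to $B_{r(e)}$, and to another set $B_y$. Indeed, take $y=\pi_u(f_{v_e})$ if $e\in X'$, and otherwise let $y\ne r(e)$ be a vertex of $e$ preceding $u$. Contracting the sets $B_y$ and applying Lemma~\ref{euler}$(b)$ gives the required bound.
\end{proof}

The next lemma will be used to find a dense set. Its proof colors the shadow formed by the anchors, and then repairs the conflicts at the other vertices.

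\begin{LEM}\label{shadow}
Some shadow $M$ of $H$ satisfies $\chi'(H)\le\max\{\D+1,\lceil\Gamma(M)\rceil\}+C$.
\end{LEM}

\begin{proof}
Let $M$ be the shadow obtained by keeping the edges with two anchors and replacing each of them by its anchors. Put $k=\max\{\D+1,\lceil\Gamma(M)\rceil\}$ and $s=2h$. By the Goldberg-Seymour Theorem, $M$ has a $k$-edge-coloring. Since $k\ge\D$, it extends greedily to the edges with one anchor. We obtain a color $\varphi(e)\in[k]$ for every edge $e$ that has an anchor, such that edges with a common anchor have different values of $\varphi$.

The map $\varphi$ stays fixed, and we use it to build a proper partial coloring of $H$. There is one step for each vertex $w$, in the order $\prec$. In this step the edges of $D(w)$ are {\it treated}: each gets a color from $[k]$ or is left uncolored. A color is {\it blocked} for $e\in D(w)$ if it was given in an earlier step to an edge that meets $e$. An untreated edge $e$ with an anchor $u$ is {\it improper at $u$} if some edge containing $u$ has been given the color $\varphi(e)$. Between steps we maintain the following property.
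\begin{enumerate}
\item[$(*)$] For every vertex $u$, the number of edges improper at $u$ is at most the number of treated edges loose at $u$.
\end{enumerate}

Consider the step for $w$. The members of $D(w)$ that are improper at $w$ are left uncolored. There are at most $s$ of them, by $(*)$ and Lemma~\ref{loose}. Let $Y$ be the set of all other $e\in D(w)$ for which $\varphi(e)$ is blocked. Each of the remaining edges $e\in D(w)$ gets the color $\varphi(e)$. Finally, give distinct colors from $\varphi(Y)$ to as many members of $Y$ as possible, so that no edge gets a color that is blocked for it. The resulting partial coloring is proper.

\medskip
\noindent{\bf Claim 1:} Every vertex $u\ne w$ lies in at most $s$ members of $Y$, and $(*)$ holds after the step.
\smallskip

Suppose that $e\in Y$ has second anchor $u$. An edge that blocks $\varphi(e)$ has its root before $w$, so it contains $w$ or $u$. It does not contain $w$, since $e$ is not improper at $w$. Hence $e$ is improper at $u$ at the start of the step. By $(*)$, the number of such $e$ is at most the number of edges loose at $u$ that were treated earlier. The other members of $Y$ containing $u$ are loose at $u$ and were not treated earlier. The first assertion now follows from Lemma~\ref{loose}.

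After the step, all edges with anchor $w$ have been treated, so $(*)$ holds at $w$. Let $u\ne w$. If an edge $f$ becomes improper at $u$, then $\varphi(f)$ has just been given to some $e\in D(w)$ containing $u$, and different edges $f$ correspond to different edges $e$. If $e$ is loose at $u$, it adds one to the number of treated edges loose at $u$. If $u$ is an anchor of $e$, then $\varphi(e)\ne\varphi(f)$, so $e\in Y$. In this case $e$ was improper at $u$ before the step and, being treated, is no longer so. In both cases $f$ is compensated for, which proves Claim 1.

\medskip
\noindent{\bf Claim 2:} At most $s(s+1)$ members of $Y$ are left uncolored.
\smallskip

Let $Y'$ be the set of these edges, and suppose that $m:=|Y'|\ge1$. Exactly $m$ colors of $\varphi(Y)$ were not used in the step, and by maximality each of them is blocked for every member of $Y'$. Let $F$ be the set of edges that were given one of these $m$ colors earlier and meet a member of $Y'$. Then at least $m^2$ pairs $(e,f)\in Y'\times F$ meet. By the definition of $Y$, no member of $F$ contains $w$. By Lemma~\ref{roots}, $|F|\le am$, so $n:=|Y'|+|F|\le(a+1)m$.

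For a vertex $v\ne w$, let $i_v$ and $j_v$ be the numbers of members of $Y'$ and of $F$ that contain $v$. Claim 1 gives $i_v\le s$. If $i_v+j_v\ge3$, then $i_vj_v\le s(i_v+j_v-2)$: for $i_v\ge2$ use $j_v\le i_v+j_v-2$, and for $i_v=1$ use $j_v\le2(j_v-1)$. So, by Lemma~\ref{euler}$(b)$, at most $s(2n+2g)$ of the meeting pairs share a vertex $v$ with $i_v+j_v\ge3$. Every other meeting pair shares a vertex that lies in no further member of $Y'\cup F$. These pairs are therefore the edges of a simple bipartite minor of $I(H)$ on $Y'\cup F$, and there are at most $2n+2g$ of them. Hence
$$m^2\le(s+1)(2n+2g)\le(s+1)\cdot2hm=s(s+1)m,$$
which proves Claim 2.

\medskip
After the last step, each set $D(z)$ has at most $s(s+2)=4h(h+1)$ uncolored members; this is trivial when $z$ is an edge. Take $a+1$ disjoint palettes, each with $4h(h+1)$ new colors. Go through the nodes $z$ in order, and assign to $z$ a palette that was not assigned to the root of any edge $f$ that has $r(f)\prec z$ and meets a member of $D(z)$. Such a palette exists by Lemma~\ref{roots}. Give the uncolored members of $D(z)$ distinct colors from the palette of $z$. The result is an edge coloring of $H$ with at most $k+4h(h+1)(a+1)\le k+C$ colors.
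\end{proof}

When $\mu$ is small we cannot afford $C$ additional colors. In that range we use the following counting lemma. Given a set $Y$ of nodes, call an edge {\it covered by $Y$} if it belongs to $Y$ or contains a vertex of $Y$.

\begin{LEM}\label{star}
Let $x$ be a vertex, let $Y$ be a set of nodes with $x\notin Y$, and let $F$ be a set of edges containing $x$. Suppose that every member of $F$ not covered by $Y$ meets two distinct edges that avoid $x$, of which one belongs to $Y$ and the other is covered by $Y$. Then $|F|\le5\mu(|Y|+g+1)$.
\end{LEM}

\begin{proof}
At most $\mu|Y|$ members of $F$ are covered by $Y$. Let $F_1$ be the set of the others. For $f\in F_1$, choose vertices $v_f$ and $v'_f$, possibly equal, in which $f$ meets the two given edges. These vertices are outside $Y\cup\{x\}$, and each lies in at most $\mu$ members of $F$. So we can greedily choose $F_2\subseteq F_1$ with $|F_2|\ge|F_1|/(2\mu)$ such that the sets $T_f=\{f,v_f,v'_f\}$, for $f\in F_2$, are pairwise disjoint.

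In $I(H)$, contract every covered edge that avoids $x$ and is not in $Y$ into one of its vertices in $Y$. Also contract each $T_f$ with $f\in F_2$ to a single node. Each of the latter nodes is then adjacent to $x$ and to two distinct nodes of $Y$. Lemma~\ref{euler}$(b)$ gives $|F_2|\le2(|Y|+1)+2g$. Therefore $|F|\le\mu|Y|+4\mu(|Y|+g+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyper}}

With $N$, $h$ and $C$ as above, put $\kappa:=6h^2$ and $\lambda:=14N^2$. For $g=0$ we have $N=3$, $h=31$ and $C=123008$, so $\kappa=5766$, $\lambda=126$ and $\lambda C<1.6\cdot10^7$. In view of Lemma~\ref{gamma}, it suffices to prove the theorem in the following form, in which $\D$ and $\mu$ are only upper bounds on $\D(H)$ and $\mu(H)$.

\begin{Restated}
Let $H\in\HH$.

$(a)$ If $\D\ge\kappa\mu$, then $\chi'(H)\le\D+1$.

$(b)$ If $\mu\ge\lambda C$, then $\chi'(H)\le K$ for every integer $K\ge\max\{\D+\mu-\lfloor\mu/\lambda\rfloor,\Gamma(H)\}$.
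\end{Restated}

\begin{proof}
For $(a)$, let $H$ be a counterexample with the fewest edges. Then $H$ is $(\D+1)$-critical, so every edge meets at least $\D+1$ others. Order the nodes of $I(H)$ as in Section 3, and let $z$ be the last node with $D(z)\ne\emptyset$. Thus every edge outside $D(z)$ has its root before $z$.

\medskip
\noindent{\bf Claim:} Each $e\in D(z)$ meets at most $5a\mu(h+1)$ edges outside $D(z)$.
\smallskip

By Lemma~\ref{roots}, every such edge $f$ has $\pi_z(f)\in A(z)$. An edge in $A(z)$ is the image of at most one $f$. It therefore suffices to fix a vertex $x\in A(z)$ and to show that the set $F$ of those $f$ with $\pi_z(f)=x$ has size at most $5\mu(h+1)$. Every member of $F$ contains $x$, while $x\notin e$ because $x\prec z$. Put
$$Y=(A(z)\cup\{z,e\})\setminus\{x\},$$
so that $|Y|\le a+1$. We verify the hypothesis of Lemma~\ref{star}.

Let $f\in F$ be an edge not covered by $Y$. At most $\D-1$ of the edges meeting $f$ contain $x$. Hence $f$ meets an edge $f'\ne e$ that avoids $x$. Choose $v\in e\cap f$ and $v'\in f\cap f'$, and consider the walk
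$$z,\ e,\ v,\ f,\ v',\ f',$$
with $z$ omitted if $z=e$. None of $e$, $v$ and $f$ precedes $z$. Neither does $v'$, since otherwise $v'\in A(z)\setminus\{x\}$ and $f$ would be covered by $Y$. If $r(f')=z$, then $f'$ is covered by $Y$. If $r(f')\prec z$, then the walk, followed by $r(f')$ if $f'\not\prec z$, has length at most $6$ and shows that $\pi_z(f')\in A(z)$. As $x\notin f'$, we have $\pi_z(f')\in Y$, so again $f'$ is covered by $Y$. Thus $e$ and $f'$ are the two required edges. Lemma~\ref{star} gives $|F|\le5\mu(a+g+2)=5\mu(h+1)$, and the claim follows.

\medskip
Take a $(\D+1)$-edge-coloring of the edges outside $D(z)$. For $e\in D(z)$, let $L(e)$ be the set of colors that appear on no edge meeting $e$. Since $h\ge a+1\ge31$, we have
$$5a\mu(h+1)+5\mu(a+h)=5\mu\big((a+1)h+2a\big)\le5\mu(h^2+2h)\le6h^2\mu\le\D.$$
So the claim gives $|L(e)|>5\mu(a+h)$. The sets $L(e)$ have no system of distinct representatives, since one would complete the coloring of $H$. By Hall's Theorem, there is a set $S\subseteq D(z)$ such that $L:=\bigcup_{e\in S}L(e)$ has fewer than $|S|$ elements. In particular,
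\begin{equation}\label{eq:S}
|S|>5\mu(a+h),
\end{equation}
and so $z$ is a vertex.

At most $\D-|S|$ colored edges contain $z$, and $|L|\le|S|-1$. Hence there are two colors $\alpha,\beta\in[\D+1]\setminus L$ that appear on no edge containing $z$. Every member of $S$ meets an edge colored $\alpha$ and an edge colored $\beta$, and both of these edges avoid $z$. Let $Y'$ be the set of edges colored $\alpha$ or $\beta$ that meet a member of $S$. By Lemma~\ref{roots}, $|Y'|\le2a$. Applying Lemma~\ref{star} to the vertex $z$, the set $Y'$ and the family $S$, we get $|S|\le5\mu(2a+g+1)=5\mu(a+h)$. This contradicts \eqref{eq:S} and proves $(a)$.

\medskip
For $(b)$, fix an integer $K\ge\D+\mu-\lfloor\mu/\lambda\rfloor$ and put $c=C+\lfloor\mu/\lambda\rfloor$. Then $N+g\le C\le c\le2\mu/\lambda=\mu/(7N^2)$, so \eqref{eq:c} holds. Suppose that some $H\in\HH$ satisfies $\Gamma(H)\le K<\chi'(H)$, and choose one with the fewest edges. Deleting an edge does not increase the density, so $H$ is $K$-critical.

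By Lemma~\ref{shadow}, $H$ has a shadow $M$ with
$$\max\{\D+1,\lceil\Gamma(M)\rceil\}>K-C\ge\D+\mu-c.$$
The right-hand side is an integer and is at least $\D+1$. Hence $\Gamma(M)>\D+\mu-c$, which means that $H$ has a dense set $U$. By Lemma~\ref{special}, $U$ has at most $3|U|^2c$ special edges. By Lemma~\ref{contract}$(a)$ and the choice of $H$, the hypergraph $H/U$ has a $K$-edge-coloring. Lemma~\ref{contract}$(b)$ then gives a $K$-edge-coloring of $H$. This contradiction completes the proof.
\end{proof}

\end{document}
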